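# Global Existence and Periodicity for the Bogomolny Equations in Anti-deSitter Space-Time.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward constructed a five-parameter family of solitons for the Bogomolny equations in (2+1)-dimensional anti-deSitter space-time. This article solves the initial-value problem for that system. Smooth data of any size evolve smoothly for all time, and every solution whose Higgs field vanishes at infinity is periodic in time. The solutions which are regular at infinity are classified by a positive matrix function on a torus, and for SU(n) the pure solitons are dense among them.

## 1. Introduction.

The Bogomolny equations are integrable on hyperbolic space (Atiyah 1984), and Ward (1999) studied their Lorentzian counterpart on anti-deSitter space. He gave a Lax pair, related solitons to vector bundles on a quadric, constructed the one-soliton solutions, and asked about multi-soliton dynamics. Larger explicit families, some with nontrivial scattering, were found by Zhou (2001), Ioannidou (2002) and Hickin (2004). As far as I know, the evolution of general initial data has not been determined. In flat space-time it has been treated by inverse scattering, assuming either small data or some restriction on the poles of the eigenfunction (Villarroel 1990, Fokas and Ioannidou 2001, Dai et al 2006, Wu 2008).

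The purpose of this article is to show that in anti-deSitter space no such assumption is needed, and that the motion is exactly periodic. For Ward's solitons, periodicity is built into the formulae. Here it is deduced from the field equations and a boundary condition.

Several of the tools have been used before. Transport along geodesics comes from Hitchin (1982). The factorization of a Hermitian metric on the boundaries of holomorphic discs follows Mason (2006), who classified anti-self-dual gauge fields on $S^2\times S^2$; see also Nakata (2009) for abelian monopoles on deSitter space. The frame constructed in Section 5 is a holomorphic integrating factor of the kind used for the non-abelian X-ray transform (Eskin and Ralston 2004, Bohr and Paternain 2021). Eptaminitakis and Grebnev (2026) study that transform on asymptotically hyperbolic surfaces.

## 2. The Bogomolny Equations and the Twistor Bidisc.

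Put $a=U+iV$ and $b=X+iY$. The hyperboloid $|a|^2-|b|^2=1$, with metric $-|da|^2+|db|^2$, is the group SU(1,1) of matrices $g=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}$. Anti-deSitter space $M$ is its universal covering group. Let $\Delta$ be the open unit disc, and label the points of $M$ by $p=(\theta,z)\in\mathbb R\times\Delta$, where
$$
a=e^{i\theta}/\sqrt s,\qquad b=z/\sqrt s,\qquad s=1-|z|^2 . \tag{1}
$$
In Ward's coordinates, $z=\sin\rho\,e^{i\varphi}$. The Killing field $\partial_\theta$ is orthogonal to the slices of constant $\theta$, and has squared length $-1/s$. The centre of $M$ is generated by the antipodal map $\sigma(\theta,z)=(\theta+\pi,-z)$. Write $\bar M=\mathbb R\times\bar\Delta$, let $\Sigma$ be the slice $\theta=0$, and let $T$ be the torus $|\zeta|=|\omega|=1$ in $\mathbb C^2$.

The gauge group is U(n) or SU(n), and $D=d+A$. Half the Lie bracket of su(1,1) is the Lorentzian cross product, so the equations $D\Phi=*F$ read
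$$
F(\xi,\xi')=\tfrac12 D_{[\xi,\xi']}\Phi \tag{2}
$$
for left-invariant vector fields $\xi,\xi'$. (Reversing the orientation changes the sign of $\Phi$.) All fields are assumed smooth for $|z|<1$.

Call a solution *localized* if $\Phi\to0$ as $|z|\to1$, uniformly on compact intervals of $\theta$; nothing is required of $A$. Call it *regular* if $A_\theta$, $A_z$, $A_{\bar z}$ and $\phi=\Phi/2s$ extend smoothly to $\bar M$. Its *initial data* are the values of $(A_z,A_{\bar z},\phi)$ on $\Sigma$.

**Theorem.**

**(A)** *Every localized solution on $M$ is gauge-equivalent to its pull-back by $\sigma$. In particular, up to gauge it has period $2\pi$ in $\theta$.*

**(B)** *Any initial data which are smooth on $\bar\Delta$ are attained by a regular solution on the whole of $M$. Two localized solutions with the same data, on any time-interval containing $0$, are gauge-equivalent.*

**(C)** *Gauge classes of regular solutions correspond bijectively to smooth positive-definite Hermitian $n\times n$ matrix functions $H$ on $T$, modulo $H\mapsto k^*Hk$. Here $k$ is smooth and invertible on $\bar\Delta^2$, and holomorphic on $\Delta^2$. For SU(n), one imposes $\det H=\det k=1$.*

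**(D)** *For SU(n), every regular solution is, in a suitable gauge, a limit of regular pure solitons. The convergence of $(A,\phi)$ and of each derivative is uniform on $\bar M$.*

A *pure soliton* means a field whose Lax pair has a solution which is rational in the spectral parameter $\zeta$ and unitary for $|\zeta|=1$. Note that the data in (B) are subject to no constraint, compatibility condition or bound.

We first need a global form of Ward's Lax pair. For $|\zeta|\le1$, define $\omega$ and $\kappa$ by $g\,(\zeta,1)^t=\kappa\,(\omega,1)^t$, so that
$$
\omega=p(\zeta)=\frac{e^{i\theta}\zeta+z}{\bar z\zeta+e^{-i\theta}},\qquad
\kappa=\frac{\bar z\zeta+e^{-i\theta}}{\sqrt s}. \tag{3}
$$
Thus $p$ is an automorphism of the disc. With $\lambda=e^{i\theta}\zeta$ and $\mu=e^{-i\theta}\omega$, the relation $\omega=p(\zeta)$ becomes
$$
z=\bar z\lambda\mu+\mu-\lambda . \tag{4}
$$

Let $e_0=\operatorname{diag}(1,-1)$, and let $e_+$ and $e_-$ be the upper and lower off-diagonal matrix units. As complex left-invariant vector fields, they satisfy $\bar e_0=-e_0$ and $\bar e_\pm=e_\mp$. Put
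$$
\xi_1=e_0-2\zeta e_+,\qquad \xi_2=2e_-+\zeta e_0 .
$$
These matrices have $(\zeta,1)^t$ as an eigenvector, with eigenvalues $-1$ and $\zeta$. Hence $\xi_j\omega=0$, $\xi_1\log\kappa=-1$ and $\xi_2\log\kappa=\zeta$. So the distribution $\mathcal D$ of complex vectors on $M\times\Delta$ which annihilate $\zeta$ and $\omega$ is spanned by $\xi_1$, $\xi_2$ and $\partial_{\bar\zeta}$.

Let $\nabla$ be the restriction of $D+\Phi\,d\log\kappa$ to $\mathcal D$. The equation $\nabla\psi=0$ says that $\psi$ is holomorphic in $\zeta$ and satisfies
$$
(D_0-\Phi-2\zeta D_+)\psi=0,\qquad \bigl[2D_-+\zeta(D_0+\Phi)\bigr]\psi=0 . \tag{5}
$$
Since $[\xi_1,\xi_2]=-2\zeta\xi_1-2\xi_2$, the only curvature component of $\nabla$ is $F(\xi_1,\xi_2)-\frac12D_{[\xi_1,\xi_2]}\Phi$. The bivectors $\xi_1\wedge\xi_2$ span all bivectors as $\zeta$ varies. So $\nabla$ is flat if and only if (2) holds.

By (4), the vectors $\partial_{\bar z}+\lambda\mu\partial_z$ and $\partial_\theta-i(\lambda+\mu)\partial_z$ also lie in $\mathcal D$. Applying them to $\log\kappa$, and using $(1+\bar z\lambda)(1-\bar z\mu)=s$, one finds the corresponding components of $\nabla$:
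$$
\begin{aligned}
L_1&=D_{\bar z}+\lambda\mu D_z+(\lambda+\mu)\phi,\\
L_2&=D_\theta-i(\lambda+\mu)D_z-i\bigl[2+\bar z(\lambda-\mu)\bigr]\phi .
\end{aligned} \tag{6}
$$

Finally, (4) and its conjugate can be solved for $z$:
$$
z=\frac{\mu(1-|\lambda|^2)-\lambda(1-|\mu|^2)}{1-|\lambda\mu|^2}. \tag{7}
$$
This has modulus at most $(|\lambda|+|\mu|)/(1+|\lambda\mu|)$, which is less than 1 on $\Delta^2$. So $(\theta,\zeta,\omega)$ are global coordinates on $M\times\Delta\cong\mathbb R\times\Delta^2$. In these coordinates, $\mathcal D$ is spanned by $\partial_\theta$ and the (0,1)-vectors of $\Delta^2$.

## 3. Periodicity and Uniqueness.

We shall repeatedly use the following consequence of the maximum principle.

$(*)$ *If $S(\zeta)$ is holomorphic and invertible on $\Delta$, and $S^*S\to I$ as $|\zeta|\to1$, then $S$ is a constant unitary matrix.*

Indeed, $\|S\|\le1$ and $\|S^{-1}\|\le1$. So $S^*=S^{-1}$ is both holomorphic and antiholomorphic.

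The curves of constant $(\zeta,\omega)$ are $\tau\mapsto p\exp(\tau K)$, where $K=K(\zeta)$ is the conjugate of $ie_0$ which fixes $\zeta$. They are the timelike geodesics, with proper time $\tau$, and $K(\zeta)$ ranges over the future unit hyperboloid. Because $\exp(\pi K)=\sigma$, the time $\theta$ increases by $\pi$ whenever $\tau$ does. Along these geodesics, $\nabla_K=D_K-i\Phi$.

Consider a localized solution on a time-interval containing $0$. Let $P(p,\zeta)$ be the $\nabla$-parallel transport from $\Sigma$ to $p$, along the geodesic through $p$ labelled by $\zeta$. Then, for each fixed $p$,
$$
P^*P\to I\quad\text{as }|\zeta|\to1 . \tag{8}
$$
To see this, note that $D$ is unitary, so the singular values of $P$ lie between $\exp\bigl(\pm\int\|\Phi\|\,d\tau\bigr)$. The energy $\mathcal E=s^{-1}d\theta/d\tau$ is constant along the geodesic. It tends to infinity as $|\zeta|\to1$, because $K(\zeta)$ leaves every compact set. The proper time from $\Sigma$ to $p=(\theta,z)$ is at most $|\theta|+\pi$, and at most $|\theta|/\epsilon\mathcal E$ of this is spent in the region $s\ge\epsilon$. Hence
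$$
\int\|\Phi\|\,d\tau\le\frac{|\theta|}{\epsilon\mathcal E}\sup\|\Phi\|+(|\theta|+\pi)\sup_{s\le\epsilon}\|\Phi\|,
$$
where the suprema are taken over times between $0$ and $\theta$. Letting $|\zeta|\to1$ and then $\epsilon\to0$ gives (8).

Now use the coordinates $(\theta,\zeta,\omega)$. In the frame $P$, the $\theta$-component of the connection $\nabla$ vanishes, and so by flatness its other components are independent of $\theta$. Therefore
$$
P^{-1}\circ\nabla\circ P=d\theta\,\partial_\theta+\bar\partial+\alpha, \tag{9}
$$
where $\alpha$ is a (0,1)-form on $\Delta^2$ which can be computed at $\theta=0$. There $z=z(\zeta,\omega)$ is given by (7), and (4) implies $\bar\partial z=\zeta\omega\,\bar\partial\bar z$. So
$$
\alpha=\bigl[A_{\bar z}+\zeta\omega A_z+(\zeta+\omega)\phi\bigr]\,\bar\partial\bar z , \tag{10}
$$
which involves only the initial data.

To prove (A), put $S(p,\zeta)=P(\sigma p,\zeta)P(p,\zeta)^{-1}$. The map $\sigma$ shifts $\theta$ while fixing $\zeta$, $\omega$ and $d\log\kappa$, so it preserves the right-hand side of (9). Thus $S$ transforms $\nabla$ into the corresponding operator for $(\sigma^*A,\sigma^*\Phi)$. In particular, $S$ is holomorphic in $\zeta$ at fixed $p$. By (8) and $(*)$, it is unitary and independent of $\zeta$. Comparing powers of $\zeta$ in (5) now shows that $S(p)$ is a gauge transformation from $(A,\Phi)$ to $(\sigma^*A,\sigma^*\Phi)$. For SU(n) we have $\det P=1$, and so $\det S=1$.

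Uniqueness is proved in the same way. Two localized solutions with the same data have the same $\alpha$, so $S=P'P^{-1}$ transforms $\nabla$ into $\nabla'$. By (8) and $(*)$ it is a gauge transformation, equal to $I$ on $\Sigma$. If both solutions are regular, then $S$ is smooth on $\bar M$, since it solves $\partial_\theta S=SA_\theta-A'_\theta S$ at fixed $z$.

## 4. Solutions from a Hermitian Matrix on the Torus.

Every smooth loop in GL(n,C) is uniquely the product of a based unitary loop and a loop which extends holomorphically and invertibly over the disc, and this decomposition is a diffeomorphism (Pressley and Segal 1986, Theorem 8.1.1). Given $H$ as in (C), apply this to $H(\zeta,p(\zeta))^{1/2}$. The result is a smooth invertible matrix $\psi(p,\zeta)$ on $M\times\bar\Delta$, holomorphic in $\zeta$, with
$$
\psi^*\psi=H(\zeta,p(\zeta))\quad\text{for }|\zeta|=1 . \tag{11}
$$
By $(*)$, any holomorphic invertible matrix which satisfies (11), even just as a limit, is $\Lambda(p)\psi$ with $\Lambda$ unitary. We fix this freedom by making $\psi(p,0)$ positive-definite. Then $\psi$ is $\sigma$-invariant, and $\det\psi=1$ if $\det H=1$.

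The matrices $B_j=-(\xi_j\psi)\psi^{-1}$ are holomorphic in $\zeta$. On the unit circle, $\bar\xi_1=-\bar\zeta\xi_2$, and $\xi_1$ annihilates the right-hand side of (11). Applying $\xi_1$ to (11) therefore gives $B_1=\zeta B_2^*$. By comparing Fourier series, we see that
$$
B_1=A_0-\Phi-2\zeta A_+,\qquad B_2=2A_-+\zeta(A_0+\Phi),
$$
with $A_0^*=A_0$, $A_+^*=-A_-$ and $\Phi^*=-\Phi$. These are the reality conditions for a U(n) field, and the field is trace-free if $\det H=1$. Since $\psi$ solves (5), we have a smooth solution of (2) on all of $M$.

It remains to show that this solution is regular. Let $J_0=\psi(p,0)$ and $J_1=\psi(p,-ze^{-i\theta})$ be the values of $\psi$ at $\zeta=0$ and at $\omega=0$. Evaluating (6) at these points gives
$$
\begin{aligned}
A_{\bar z}+z\phi&=-(\partial_{\bar z}J_0)J_0^{-1},\\
A_{\bar z}-z\phi&=-(\partial_{\bar z}J_1)J_1^{-1},\\
A_\theta-izA_z-i(1+s)\phi&=-(\partial_\theta J_0-iz\,\partial_zJ_0)J_0^{-1}.
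\end{aligned} \tag{12}
$$
Also $A_z=-A_{\bar z}^*$. So it is enough to show that $J_0$ and $J_1$ extend smoothly and invertibly to $s=0$. The difficulty is that the curve $\Gamma_p=\{\omega=p(\zeta)\}\subset T$ degenerates there into two circles. We shall solve (11) to high order in $s$, and then correct the error.

Work in the collar $0\le s\le\frac12$, which is compact modulo $\sigma$. Below, "smooth" includes smooth dependence on $p$ up to $s=0$. Put $u=-ze^{-i\theta}/|z|$ and $v=ze^{i\theta}/|z|$. Equation (4) is equivalent to
$$
(\zeta-|z|u)(\omega-|z|v)=s\,\zeta\omega .
$$
Since $|z|=\sqrt{1-s}$, the product $(\zeta-u)(\omega-v)$ agrees on $\Gamma_p$ with $s$ times a smooth function. A smooth function on $T$ which vanishes on the circles $\zeta=u$ and $\omega=v$ is divisible by this product. So *any such function agrees on $\Gamma_p$ with $s$ times a smooth function.*

I claim that for each $N\ge1$ there is a smooth invertible $Q_N(p,\zeta,\omega)$ on $\bar\Delta^2$, holomorphic in $(\zeta,\omega)$, and a smooth Hermitian $E_N(p,\zeta,\omega)$ on $T$, such that
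$$
H=Q_N^*(I+s^NE_N)Q_N\quad\text{on }\Gamma_p . \tag{13}
$$
For $N=1$, factorize $H(\zeta,v)=q_1^*q_1$ in $\zeta$ and $H(u,\omega)=q_2^*q_2$ in $\omega$. Choose the unitary constants so that $q_1(u)=q_2(v)=H(u,v)^{1/2}$, and put
$$
Q_1=q_1(\zeta)\,H(u,v)^{-1/2}\,q_2(\omega).
$$
Then $Q_1^*Q_1=H$ on both circles, and (13) follows.

Given $Q_N$, the Schwarz integral provides $Z_1(\zeta)$ and $Z_2(\omega)$, smooth on $\bar\Delta$ and holomorphic inside, whose boundary values satisfy
$$
Z_1+Z_1^*=E_N(\zeta,v)-E_N(u,v),\qquad Z_2+Z_2^*=E_N(u,\omega).
$$
Put $Z=Z_1+Z_2$ and $Q_{N+1}=\exp(s^NZ)\,Q_N$. The new error is $s^N(E_N-Z-Z^*)$ plus $s^{2N}$ times a smooth function. Since $E_N-Z-Z^*$ vanishes on both circles, (13) holds for $N+1$. At each stage we may replace $E_N$ by its Hermitian part.

Now fix $m$, take $N=3m+3$, and put $W(p,\zeta)=s^NE_N(p,\zeta,p(\zeta))$. The denominator of $p(\zeta)$ has modulus at least $s/2$, so each differentiation of $W$ costs at most a factor $s^{-2}$. Regard $W$ as an element of the Wiener algebra of absolutely convergent Fourier series in $\zeta$, whose norm is dominated by the $C^1$ norm. Its $p$-derivatives of order at most $m$ then have norm $O(s^{N-2m-2})$.

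Consider the map $R\mapsto R+R^*+R^*R$, on those elements $R$ of the Wiener algebra which are holomorphic in $\Delta$ and Hermitian at $\zeta=0$. Its derivative at $0$ is an isomorphism onto the Hermitian elements. For small $s$, the inverse function theorem therefore gives
$$
I+W=(I+R)^*(I+R),
$$
where $R$ obeys the same estimates as $W$. By Cauchy's inequality, each $\zeta$-derivative of $R$ at $\zeta=-ze^{-i\theta}$ costs at most a further factor $s^{-1}$. So $R(p,0)$ and $R(p,-ze^{-i\theta})$ are $O(s)$, together with their derivatives up to order $m$.

The matrix $\hat\psi=(I+R)\,Q_N(p,\zeta,p(\zeta))$ solves (11). We have just shown that its values $\hat J_0$ and $\hat J_1$, at $(\zeta,\omega)=(0,ze^{i\theta})$ and $(-ze^{-i\theta},0)$, are $C^m$ and invertible up to $s=0$. The same is then true of
$$
J_0=(\hat J_0^*\hat J_0)^{1/2},\qquad J_1=J_0\hat J_0^{-1}\hat J_1 .
$$
Since $m$ was arbitrary, the solution is regular.

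The construction is also continuous in $H$. If $H_j\to H$ in $C^\infty(T)$, then the factors $\psi$ converge smoothly on compact subsets of $M\times\bar\Delta$. In the collar, $Q_N$ and $E_N$ are obtained from $H$ by continuous operations, so the estimates above are uniform in $j$. By the Arzelà-Ascoli theorem and (12), the fields $(A,\phi)$ converge with all derivatives on the compact space $\bar M/\sigma$.

## 5. The Initial-Value Problem.

Suppose we are given data which are smooth on $\bar\Delta$, and define $\alpha$ by (10). The operator $\bar\partial+\alpha$ is integrable, because in the coordinates $(z,\zeta)$ its components are the commuting operators $\partial_{\bar\zeta}$ and $L_1$. By (7), $\alpha$ is smooth on $\bar\Delta^2\setminus T$. The first step is to remove its singularity on $T$.

For $(\zeta,\omega)\in T$, choose $\nu$ with $\nu^2=\zeta\omega$. Then
$$
\bar\nu L_1=\bar\nu D_{\bar z}+\nu D_z+\bar\nu(\zeta+\omega)\phi ,
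$$
and $\bar\nu(\zeta+\omega)$ is real. So this is a unitary connection along the straight chords of $\bar\Delta$ with direction $\nu$. Let $G(z,\zeta,\omega)$ be its parallel transport to $z$ from the midpoint $\frac12(z-\zeta\omega\bar z)$ of the chord. This is independent of the sign of $\nu$, and is smooth and unitary on $\bar\Delta\times T$. It satisfies $L_1G=0$, and $G=I$ at $z=0$.

By Borel's lemma, $G$ has an almost-analytic extension to $(\zeta,\omega)$ near $T$: that is, a smooth extension for which $G_{\bar\zeta}$ and $G_{\bar\omega}$ vanish to infinite order on $T$. Multiplying on the right by $G(0,\zeta,\omega)^{-1}$, we may keep $G=I$ at $z=0$. The Taylor series of an almost-analytic function along $T$ is determined by its values on $T$. Since $L_1G$ is almost-analytic and zero on $T$, it vanishes there to infinite order.

Let $\chi(\zeta,\omega)$ be a cut-off function equal to 1 near $T$, and supported where $G$ is defined and invertible for all $z$. On $\bar\Delta^2\setminus T$, put
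$$
\gamma(\zeta,\omega)=G\bigl(\chi\, z(\zeta,\omega),\zeta,\omega\bigr),
$$
with $\gamma=I$ where $\chi=0$. Then $\gamma$ is smooth and invertible, and $\gamma^*\gamma\to I$ at $T$. Near $T$ we have
$$
\bar\partial\gamma+\alpha\gamma=(L_1G)\,\bar\partial\bar z+G_{\bar\zeta}\,d\bar\zeta+G_{\bar\omega}\,d\bar\omega . \tag{14}
$$
Each derivative of $z(\zeta,\omega)$ is bounded by a negative power of $1-|\zeta\omega|^2$, which is comparable to the distance from $T$. So $\alpha'=\gamma^{-1}(\bar\partial\gamma+\alpha\gamma)$ and all its derivatives tend to zero at $T$. Thus $\bar\partial+\alpha'$ is an integrable operator which is smooth on the closed bidisc.

The second step is to find a smooth invertible $k_0$ on $\bar\Delta^2$ with
$$
\bar\partial k_0+\alpha'k_0=0 . \tag{15}
$$
This is an Oka-Grauert principle with boundary regularity. It can be deduced from the theorem of Bungart (1968), that a topologically trivial holomorphic principal bundle over a Stein manifold, whose structure group is a complex Banach Lie group, is holomorphically trivial.

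Let $\mathcal B$ be either the Banach algebra of continuous matrix functions of $y\in\bar\Delta$, or its subalgebra of functions holomorphic in $\Delta$. Let $\beta(x,y)$ be smooth on $\bar\Delta^2$, with $\beta(x,\cdot)\in\mathcal B$. We shall solve
$$
\partial_{\bar x}f+\beta f=0, \tag{16}
$$
with $f$ smooth and invertible on $\bar\Delta^2$, and $f(x,\cdot)\in\mathcal B$.

Use a linear extension operator in $x$ to extend $\beta$ to $x\in\mathbb C$, with compact support. Suppose first that $\sup\|\beta\|$ times the diameter of the support is small. Then the Neumann series solves $f=I-\mathcal C(\beta f)$, where $\mathcal C$ is the Cauchy transform in $x$. The solution is close to $I$, is $\mathcal B$-valued, and depends smoothly on $y$. It is jointly smooth by elliptic regularity in $x$.

In general, cutting off $\beta$ gives solutions $f_i$ on small discs covering $|x|<2$. The functions $f_i^{-1}f_j$ form a holomorphic cocycle with values in the invertible elements of $\mathcal B$. By Bungart's theorem, there are invertible $\mathcal B$-valued holomorphic functions $h_i(x)$ for which the products $f_ih_i$ agree on overlaps. Call their common value $f$; so far it is only continuous in $y$.

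Let $\varrho$ be a mollifier supported in $\Delta$, let $\chi_i$ be a finite partition of unity on $|x|\le\frac32$ subordinate to the cover, and put
$$
h_i^\epsilon(x,y)=\int h_i\bigl(x,(1-\epsilon)y+\epsilon y'\bigr)\varrho(y')\,d^2y',\qquad f^\epsilon=\sum_i\chi_if_ih_i^\epsilon .
$$
Then $f^\epsilon$ is smooth and $\mathcal B$-valued. It tends uniformly to $f$, and so is invertible for small $\epsilon$. Moreover,
$$
\partial_{\bar x}f^\epsilon+\beta f^\epsilon=\sum_i(\partial_{\bar x}\chi_i)\,f_i\,(h_i^\epsilon-h_i)\to0
$$
uniformly. Changing frame by $f^\epsilon$ therefore makes $\beta$ as small as we wish, and after a cut-off the first case applies. This solves (16).

Now apply (16) with $(x,y)=(\omega,\zeta)$ and the larger algebra, to remove the $d\bar\omega$-component of $\alpha'$. By integrability, the remaining component is holomorphic in $\omega$. It is removed by applying (16) with $(x,y)=(\zeta,\omega)$ and the smaller algebra. This proves (15).

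The twistor data can now be defined:
$$
\Psi=\gamma k_0,\qquad H=k_0^*k_0\big|_T . \tag{17}
$$
Then $(\bar\partial+\alpha)\Psi=0$, and $\Psi^*\Psi\to H$ at $T$. In the SU(n) case, $\det G-1$ vanishes to infinite order on $T$, so $\det\Psi$ is smooth on $\bar\Delta^2$. It is also holomorphic and nowhere zero. Dividing one column of $k_0$ by it, we obtain $\det\Psi=\det H=1$.

Let $\psi$ be the factor of this $H$ from Section 4. For $p\in\Sigma$, the matrix $\Psi(\zeta,p(\zeta))$ is holomorphic in $\zeta$ and satisfies (11) as a limit. Hence it equals $\Lambda(z)\psi$, with $\Lambda$ unitary. Setting $\zeta=0$ gives $\Lambda=\Psi(0,z)J_0^{-1}$, which is smooth on $\bar\Delta$.

Apply $\Lambda$, as a time-independent gauge transformation, to the regular solution determined by $H$. The operator $L_1$ of the new solution and that of the given data both annihilate $\Psi$, so they coincide on $\Sigma$. The only linear relation among the functions $1,\zeta,\omega,\zeta\omega$ on $\omega=p(\zeta)$ is (4), and so $1$, $\zeta\omega$ and $\zeta+\omega$ are independent. The solution therefore has the prescribed data. Together with Section 3, this proves (B).

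It also shows that every regular solution arises, up to gauge, from some $H$. If $H'=k^*Hk$ as in (C), then $\psi\,k(\zeta,p(\zeta))$ solves (11) for $H'$, and solves the same Lax pair as $\psi$. So the two solutions differ by a gauge transformation, which is seen to be smooth on $\bar M$ by setting $\zeta=0$.

Conversely, suppose that the solutions for $H$ and $H'$ are related by a gauge transformation $\Lambda$. Then $k=(\Lambda\psi)^{-1}\psi'$ is annihilated by $\mathcal D$, and so is a holomorphic function on $\Delta^2$. Restricting to the line $z=0$ shows that $k(\zeta,e^{2i\theta}\zeta)$ is smooth on $\mathbb R\times\bar\Delta$. Hence, as $r\to1$, $k(r\zeta,r\omega)$ converges uniformly on $T$ to a smooth function. The Taylor coefficients of $k$ are the Fourier coefficients of this limit, and so they decay rapidly. Thus $k$, and likewise $k^{-1}$, is smooth on $\bar\Delta^2$. Finally, (11) gives $H'=k^*Hk$. This proves (C).

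In terms of $H$ the evolution is linear. By (3), advancing a solution by time $t$ corresponds to
$$
H(\zeta,\omega)\mapsto H(e^{-it}\zeta,e^{it}\omega). \tag{18}
$$

## 6. Solitons.

In flat space-time, and in Mason's classification, solitons require algebraic data in addition to the continuous data. Here they are already contained in $H$.

Suppose that $H=f^*f$ on $T$, where $f$ is a Laurent polynomial in $(\zeta,\omega)$ with $\det f=1$. Then $H$ and $H^{-1}$ are Laurent polynomials, of degree at most $d$ in each variable, say. Put $\psi^\dagger(\zeta)=\psi(1/\bar\zeta)^*$. The identity $\psi=(\psi^\dagger)^{-1}H(\zeta,p(\zeta))$ continues $\psi$ to a rational function of $\zeta$. So $\psi f^{-1}$ is a rational solution of (5) which is unitary on the circle, and the field is a pure soliton.

It can be computed by linear algebra. For $b\ne0$, the only poles of $\Xi=\psi^{-1}J_0$ are at $\zeta=\infty$ and $\omega=\infty$, and $(\bar b\zeta+\bar a)^d\,\Xi$ is a polynomial of degree at most $2d$. Its coefficients satisfy the linear conditions that $\Xi(0)=I$, and that $H\Xi$ has no pole at those two points. These conditions determine $\Xi$, since for any solution $\Xi'$ the product $\psi\,\Xi'$ is holomorphic on the sphere. By Cramer's rule, $\Xi$ is rational in $U,V,X,Y$. Since $\Xi^{-1}$ solves (5) in a complex gauge, invariants such as $\operatorname{tr}\Phi^2$ are rational as well.

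To prove (D), take any $H$ with $\det H=1$. For large $N$, the matrix $H^{1/2N}$ is uniformly close to $I$. By Gaussian elimination, it is a product of elementary matrices (unipotent, with one off-diagonal entry) and a diagonal matrix of determinant 1, all smooth on $T$. The diagonal factor is itself such a product, by Whitehead's identity for $\operatorname{diag}(t,t^{-1})$. Hence $H^{1/2}=(H^{1/2N})^N$ is a product of smooth elementary matrices.

Replace each off-diagonal entry by a partial sum of its Fourier series. This gives Laurent polynomials $f_j$ with $\det f_j=1$ and $f_j^*f_j\to H$ in $C^\infty(T)$. The continuity established in Section 4 completes the proof.

As an example, take $n=2$, $c>0$ and
$$
f=\begin{pmatrix}1&0\\ c\,\omega/\zeta&1\end{pmatrix}.
$$
With $\omega_0=p(0)=ze^{i\theta}$, a solution of (11) is
$$
\psi=\frac1{\sqrt{1+c^2|z|^2}}\begin{pmatrix}1&c\,\bar\omega_0\zeta\\ -c\,\omega_0/\zeta&1\end{pmatrix}f ,
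$$
because the prefactor of $f$ is unitary on the circle and the pole at $\zeta=0$ cancels. The flow (18) only conjugates $H$ by a constant, so the solution is static. At $\theta=0$, the first two equations of (12) give
$$
\Phi=\frac{cs}{1+c^2|z|^2}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
-\operatorname{tr}\Phi^2=\frac{2c^2}{\bigl[U^2+V^2+c^2(X^2+Y^2)\bigr]^2}. \tag{19}
$$
For $c=1$ this is $2\cos^4\rho/(2-\cos^2\rho)^2$, which is Ward's basic lump in the form given by Ioannidou (2002). The size $c$, and the four parameters obtained by applying isometries, account for his five-parameter family.

## 7. Concluding Remarks.

Whatever collisions take place, a localized configuration reappears after time $\pi$, rotated through the angle $\pi$. So regular solutions neither blow up nor develop ever finer structure at late times.

Abelian examples show the limits of (A), since any solution of the wave equation is the Higgs field of a U(1) solution. The localized field $\Phi=i\,\mathrm{Re}\,(a^{-2}+ba^{-3})$ has least period $2\pi$. The field $\Phi=i\theta$ is bounded on each finite time-interval and is not periodic, so vanishing at infinity cannot be weakened to boundedness of this kind.

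Two questions are left open here. One is to describe the twistor data of solutions which are localized but not regular. The other is whether there is a comparable treatment of the non-abelian initial-value problem in deSitter space, where explicit solutions were found by Kotecha and Ward (2000).
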